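\documentclass[11pt,onecolumn,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Scalar waves in frame dependent dark energy: the general first order solution,
exact nonlinear waves, and a deterministic completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adler has proposed a frame dependent, Weyl scaling invariant action for dark energy, and has
argued, treating the expansion factor as constant, that its scalar perturbations on a
Robertson-Walker (RW) background do not propagate. We solve the scalar equations without that
approximation, for any spatially flat background and any wavelength. Once matter is allowed to
respond, they are underdetermined: the gauge invariant potential is an arbitrary function of
space and time, so scalar waves exist at every speed. This persists nonlinearly, where we
construct exact solutions in which a packet of curvature appears in de Sitter space, follows
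any prescribed path, and disappears. One equation, fixing the preferred frame locally, is
missing. We show that either shear-free slicing, or a local identification of the frame with
that of the background radiation, gives a well posed first order theory in the matter and dark
energy era. Scalar waves are exactly absent in the first case, and the potential in the second
approaches that in the first at short wavelengths, with an explicit error bound. With shear-free
slicing, a fully frame dependent dark energy reverses the sign of the integrated Sachs-Wolfe effect.
\end{abstract}

\maketitle

\section{Introduction and summary}

Cosmic acceleration is usually attributed to a cosmological constant $\Lambda$. Adler
\cite{adler13} has proposed an alternative in which the nonderivative part of the gravitational
action is Weyl scaling invariant, at the price of referring to a preferred frame. The two
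possibilities are the cases $f=0$ and $f=1$ of the action \cite{adler17}
\begin{equation}\label{action}
S_\Lambda=-\frac{\Lambda}{8\pi G}\int d^4x\,({}^{(4)}g)^{1/2}\,[1-f+f(g_{00})^{-2}] .
\end{equation}
In this theory only the spatial metric components are varied, so the field equations are
\begin{equation}\label{field}
G^{ij}+\Lambda[1-f+f(g_{00})^{-2}]\,g^{ij}+8\pi G\,T^{ij}_{\rm pm}=0 ,
\end{equation}
with $T_{\rm pm}^{\mu\nu}$ the stress-energy tensor of particulate matter. The $00$ and $0i$
components of the dark energy stress-energy tensor are then defined by covariant conservation.
The preferred frame is taken to be that of the cosmic microwave background (CMB), with
fluctuations averaged out.

The equations for perturbations of a flat RW metric were derived in \cite{adler17}. Only the
scalar equations depend on $f$. After dropping the matter perturbations and freezing the
coefficients, these were found to be overdetermined, and it was concluded that there are no
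scalar gravitational waves. This conclusion is retained in \cite{adler20} and in the review
\cite{adler21}.

The closest work to ours is \cite{adler19}. There the equations were rewritten with the
gauge invariant potentials $\Phi$ and $\Psi$, and it was noticed that for a
\emph{homogeneous} metric the Bianchi identity leaves one equation for two functions. A second
equation was inferred from the long wavelength limit of the inhomogeneous equations. This gave a
one-parameter family of cosmologies, solved in closed form at first order in \cite{adler20}, where structure
formation was left for future work. There are related theories in which a missing constraint
reappears as an effective fluid \cite{muko,barv}, but these restrict the lapse, whereas
Eq.~\eqref{field} comes with no such restriction.

In this paper we treat the inhomogeneous problem exactly. For $f\neq0$ we find the following.
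\begin{enumerate}
\item The four scalar equations obey two identities, and their general solution can be written
in closed form. It contains an arbitrary gauge invariant function of $\vec x$ and $t$. Scalar
waves therefore exist, with any dispersion relation, and initial data do not determine the future.
\item The same is true of the full nonlinear equations \eqref{field}.
\item A local condition on the preferred frame restores determinism at first order. For
shear-free slicing the absence of scalar waves becomes an exact statement, valid at all
wavelengths and with the dust perturbations included. If instead the frame is tied pointwise to
the CMB, the potential agrees with a shear-free solution up to terms of order
$k^{-2}\ln k$ at large wave number $k$.
\item With shear-free slicing, gravitational potentials on all linear scales decay for
$0\le f<1/2$ and grow for $f>1/2$. For $f=1$ the source of the integrated Sachs-Wolfe (ISW) effect is
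opposite in sign to the standard one, and larger in magnitude, at every redshift.
\end{enumerate}

In Sec.~II we give the identities, and in Sec.~III the general solution. In Sec.~IV we explain why
the test used in \cite{adler17} did not detect the waves. Sec.~V gives the nonlinear solutions,
Sec.~VI the completed equations, and Sec.~VII their consequences for structure formation.
Sec.~VIII is a brief conclusion. Appendix A gives our conventions and the starting equations,
Appendix B verifies the identities, and Appendix C contains the curvature calculation for Sec.~V.

\section{Two identities among the scalar perturbation equations}

With $H=\dot a/a$, the background obeys
\begin{equation}\label{back}
\dot H=-4\pi G(\rho+p),\qquad 2\dot H+3H^2=\Lambda-8\pi Gp .
\end{equation}
In the gauge $B=0$ of \cite{adler17}, which is reached by a spatial transformation, the metric
with scalar perturbations is
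\begin{equation}\label{metric}
g_{00}=1+E,\qquad g_{0i}=-a\,\partial_iF,\qquad g_{ij}=-a^2(1+A)\delta_{ij}.
\end{equation}
The matter perturbations are the density $\rho^{(1)}$, pressure $p^{(1)}$, velocity potential
$u^{(1)}$ and anisotropic inertia $\pi^S$. The dark energy tensor is
$(\Lambda/8\pi G)(g_{\mu\nu}+ft_{\mu\nu})$, with $t_{ij}=2a^2E\delta_{ij}$. Writing
$t_{0i}=\partial_iq$, its conservation equations are $J_1=J_2=0$, where
\begin{equation}\label{J}
J_1=\dot q+3Hq-2E,\qquad J_2=\dot t_{00}+3Ht_{00}+6HE-a^{-2}\nabla^2q .
\end{equation}
The integration constants chosen in \cite{adler17} correspond to $a^3q\to0$ and
$a^3t_{00}\to0$ as $a\to0$.

Following \cite{adler19}, we introduce the Bardeen potentials \cite{bardeen}, together with
the associated matter variables:
\begin{align}\label{vars}
\sigma&=aF, & \Phi&=\tfrac12E+\dot\sigma, & \Psi&=-\tfrac12A-H\sigma,\nonumber\\
v&=u^{(1)}-\sigma, & \delta\rho&=\rho^{(1)}+\dot\rho\,\sigma, & \delta p&=p^{(1)}+\dot p\,\sigma .
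\end{align}
This is an invertible change of variables, and assumes no invariance under changes of the time
coordinate. The quantities other than $\sigma$ describe the geometry and the matter in Newtonian
coordinates. The quantity $\sigma$ locates the preferred time slices in that geometry: their shear is
proportional to the traceless part of $\partial_i\partial_j\sigma$, and observers normal to them have
velocity $-\vec\nabla\sigma/a$ relative to the Newtonian frame.

Let $\Sigma=\dot\Psi+H\Phi$. We show in Appendix A that the four scalar equations of
\cite{adler17} are equivalent to $Y=P=Z=C=0$, where
\begin{align}\label{four}
Y&=\Phi-\Psi+8\pi Ga^2\pi^S,\nonumber\\
P&=\dot\Sigma+3H\Sigma+\dot H\Phi-4\pi G(\delta p+\nabla^2\pi^S)-\Lambda fE,\nonumber\\
Z&=-2\Sigma-8\pi G(\rho+p)v+\Lambda fq,\nonumber\\
C&=6H\Sigma-2a^{-2}\nabla^2\Psi+8\pi G\,\delta\rho+\Lambda ft_{00}.
\end{align}
The matter action is generally covariant, so in these variables its equations of motion do not
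contain $\sigma$. They imply the usual conservation laws \cite{wein} $M_1=M_2=0$, with
\begin{align}\label{M}
M_1&=\delta p+\nabla^2\pi^S+(\partial_t+3H)[(\rho+p)v]+(\rho+p)\Phi,\nonumber\\
M_2&=\partial_t\delta\rho+3H(\delta\rho+\delta p)+\nabla^2[a^{-2}(\rho+p)v+H\pi^S]-3(\rho+p)\dot\Psi .
\end{align}
For arbitrary perturbations, whether or not they solve any equation, we have (Appendix B)
\begin{align}
(\partial_t+3H)Z+2P&=\Lambda fJ_1-8\pi GM_1,\label{id1}\\
(\partial_t+3H)C-6HP-a^{-2}\nabla^2(Z+2HY)&=\Lambda fJ_2+8\pi GM_2.\label{id2}
\end{align}
These are the scalar parts of the contracted Bianchi identity. The theory has only one scalar
gauge function of $\vec x$ and $t$, which has been used to set $B=0$. But because $t_{\mu\nu}$ is conserved by
construction, it keeps both of the identities of general relativity. We should therefore expect
one undetermined function that cannot be gauged away.

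\section{The general solution, and scalar waves of arbitrary speed}

The precise statement is as follows.

\medskip\noindent
{\it Let $f\neq0$. Take any smooth $\Phi$, $\Psi$ and matter perturbations that obey the matter
equations of motion and the relation $\Psi-\Phi=8\pi Ga^2\pi^S$. Take any function
$\sigma_1(\vec x)$, and define
\begin{align}\label{general}
\Lambda fE&=\dot\Sigma+3H\Sigma+\dot H\Phi-4\pi G(\delta p+\nabla^2\pi^S),\nonumber\\
\Lambda fq&=2\Sigma+8\pi G(\rho+p)v,\nonumber\\
\Lambda ft_{00}&=2a^{-2}\nabla^2\Psi-6H\Sigma-8\pi G\,\delta\rho,\nonumber\\
\sigma&=\sigma_1+\int_{t_1}^tdt'\,(\Phi-\tfrac12E),\qquad F=\sigma/a,\qquad A=-2(\Psi+H\sigma).
\end{align}
Then all the scalar perturbation equations hold, including conservation of $t_{\mu\nu}$.
Every smooth solution is obtained in this way.}
\medskip

To prove this, note that $Y=0$ by hypothesis, that the first three lines of
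Eq.~\eqref{general} are $P=Z=C=0$, and that the last line inverts Eq.~\eqref{vars}. Since
$M_1=M_2=0$, Eqs.~\eqref{id1} and \eqref{id2} give $\Lambda fJ_1=\Lambda fJ_2=0$. So $q$ and
$t_{00}$ are a conserving extension of $t_{ij}$. Conversely, any solution obeys the matter
equations, $Y=P=Z=C=0$ and Eq.~\eqref{vars}, and so has the stated form.

For pressureless matter the hypotheses are solved by quadrature. With $\delta=\delta\rho/\rho$ they read
\begin{equation}\label{dust}
\Psi=\Phi,\qquad \dot v=-\Phi,\qquad \dot\delta=3\dot\Phi-a^{-2}\nabla^2v ,
\end{equation}
and the first line of Eq.~\eqref{general} becomes
\begin{equation}\label{Edust}
\Lambda fE=\ddot\Phi+4H\dot\Phi+\Lambda\Phi .
\end{equation}
For $f=0$ this would be the standard evolution equation for $\Phi$. For $f\ne0$ it only
determines $E$, and \emph{$\Phi(\vec x,t)$ is arbitrary}. We may take
\begin{equation}\label{wave}
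\Phi=b(t)\cos(\vec k\cdot\vec x-\omega t)
\end{equation}
with any $\omega$ and $\vec k$ and any smooth envelope $b$, or we may take $\Phi$ to have
compact support in spacetime. Suppose that $\Phi$ vanishes for $t\le t_1$, and choose $v$, $\delta$ and
$\sigma$ to vanish at $t_1$. Then every perturbation vanishes for $t\le t_1$. In particular, $q$ and
$t_{00}$ satisfy the initial conditions of \cite{adler17}, so those conditions do not remove the
freedom.

These solutions are not coordinate artifacts. The electric part of the first order Weyl tensor is
proportional to $(\partial_i\partial_j-\frac13\delta_{ij}\nabla^2)(\Phi+\Psi)$, and it is
invariant under all infinitesimal coordinate transformations because its background value is zero.
We note that for $\omega\gg H$ the linear approximation $|E|\ll1$ requires
$|\Phi|\ll\Lambda|f|/\omega^2$, so the rapidly varying waves that it describes are very weak.

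The result also bears on the homogeneous cosmologies of \cite{adler19,adler20}. Take
$\Phi=b(t)\cos\vec k\cdot\vec x$, with $\sigma_1=0$. The amplitudes of $E$, $A$ and $F$ are independent of $k$, so
the metric has a smooth homogeneous limit as $k\to0$, with $g_{0i}\to0$ and $\Psi=\Phi$, for
every $b(t)$. Continuity in $k$ therefore gives no evolution equation for $\Phi(t)$. The equation
used in those papers follows when one also sets $F=0$. Although $F$ enters $g_{0i}$ only through
its gradient, it enters $E=2(\Phi-\dot\sigma)$ without one, so this is an additional assumption.

\section{Why the homogeneous equations appeared to exclude waves}

The test made in \cite{adler17} was to set $\rho^{(1)}=p^{(1)}=u^{(1)}=\pi^S=0$ and look for
solutions with $\vec k\neq0$. We can now carry out this test exactly, and the outcome depends on the
background.

With these matter perturbations set to zero, Eqs.~\eqref{vars} and \eqref{M} give
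\begin{equation}
M_1=\tfrac12(\rho+p)E,\qquad M_2=(\rho+p)\left(\tfrac32\dot A-a^{-1}\nabla^2F\right),
\end{equation}
and both must vanish by Eqs.~\eqref{id1} and \eqref{id2}. If $\rho+p\neq0$, then $E=0$, and hence
$q=t_{00}=0$. Next $Z=0$ gives $\dot A=0$, $M_2=0$ gives $F=0$, and $Y=0$ gives $A=0$. So in this
case there is indeed only the trivial solution. The reason, however, is the Euler equation of the
matter, which cannot stay unperturbed in a gradient of $g_{00}$. The test excludes the waves of
Sec.~III only because it forbids matter to respond to them.

If $\rho=p=0$, so that $a=e^{Ht}$ with $\Lambda=3H^2$, this obstruction is absent. For any complex
$\nu=-i\omega$ with positive real part, and any $\vec k$, Eq.~\eqref{general} gives
\begin{align}\label{dS}
\Phi&=\Psi=e^{i\vec k\cdot\vec x+\nu t}, & \Lambda fE&=(\nu+H)(\nu+3H)\Phi,\nonumber\\
\Lambda fq&=2(\nu+H)\Phi, & \Lambda ft_{00}&=-[2k^2/a^2+6H(\nu+H)]\Phi,
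\end{align}
with $\sigma=(\Phi-\frac12E)/\nu$. This solves the source-free equations, as can be checked by direct
substitution. The frozen coefficient calculation gives $E=0$ here as well, so it is not reliable.
For example, it takes $q=2E/\nu$, whereas the exact relation is $q=2E/(\nu+3H)$. Every term in the
inconsistency found in \cite{adler17} carries a factor of $H$, as do the terms dropped in freezing the
coefficients. The possibility of significant corrections was noted there, and
Eqs.~\eqref{id1} and \eqref{id2} show that in de Sitter space they cancel the inconsistency exactly.

\section{Exact nonlinear waves}

An undetermined function in a linearized theory can be an artifact, removed by constraints at
higher order. We now show that this does not happen here. In this section $T^{\mu\nu}_{\rm pm}=0$.
A metric that obeys Eq.~\eqref{field} then solves the whole theory, since $-G^{\mu\nu}/8\pi G$ is a
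conserving extension of the spatial dark energy tensor.

\medskip\noindent
{\it Let $f\neq0$, let $\vec x_0(\tau)$ be any smooth curve, and let $\chi(\tau,s)$, $s\geq0$, be any
smooth function, not identically zero, that vanishes unless $\tau_1<\tau<\tau_2$ and $s<s_0$. For all
sufficiently small $\epsilon\neq0$ there is a smooth solution of Eq.~\eqref{field} on $\mathbb R^4$
that is identical to the de Sitter solution before the time $\tau_1$, has the de Sitter geometry outside a
compact region, and has Weyl curvature inside that region. To first order in $\epsilon$ it is the scalar
perturbation $\Phi=\Psi=\epsilon\chi(\tau,|\vec x-\vec x_0(\tau)|^2)$.}
\medskip

We first solve the traceless part of Eq.~\eqref{field}, and then the trace. Consider
\begin{equation}\label{nl}
ds^2=V^{-2}\left[U^2d\tau^2-e^{2H\tau}d\vec x^{\,2}\right],\qquad 3H^2=\Lambda,
\end{equation}
with $U$ and $V$ positive functions of $\tau$ and $s=|\vec x-\vec x_0(\tau)|^2$. By Appendix C,
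$G^{ij}$ is proportional to $g^{ij}$ provided that
\begin{equation}\label{iso}
\partial_s^2U=2\,\frac{\partial_s^2V}{V}\,U .
\end{equation}
For a fixed center this is the known pressure isotropy condition for shear-free fluids with heat flow
\cite{heat}. Time enters it only as a parameter, which is why the center may move freely.

Put $V=1+\epsilon\chi$, and integrate the linear equation \eqref{iso} inward from $s_0$, with $U=1$
for $s\ge s_0$. The solution is smooth in $(\tau,s,\epsilon)$ down to $s=0$, and hence is smooth in
$\vec x$. It equals $1$ outside the compact region ${\cal R}=\{\tau_1\le\tau\le\tau_2,\ s\le s_0\}$,
and $U=1+2\epsilon\chi+O(\epsilon^2)$. For small $\epsilon$ we thus have a Lorentzian metric, with the
stated first order form, that obeys
\begin{equation}\label{L}
G^{ij}=-L\,g^{ij}.
\end{equation}
Here $L$ is a smooth function, equal to $\Lambda$ outside ${\cal R}$ and to $\Lambda+O(\epsilon)$
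uniformly inside.

For small $\epsilon$ we can now define a positive function $n$ and a new time coordinate $t$ by
\begin{equation}\label{newt}
n=\left[1+\frac{L-\Lambda}{\Lambda f}\right]^{-1/4},\qquad
t=\tau_1+\int_{\tau_1}^{\tau}d\tau'\,\frac{U}{Vn},
\end{equation}
the integral being taken at fixed $\vec x$. The map $(\tau,\vec x)\to(t,\vec x)$ is a diffeomorphism of
$\mathbb R^4$, equal to the identity for $\tau\le\tau_1$. The surfaces of constant $t$ are spacelike,
because $\partial_it$ vanishes before $\tau_1$ and is uniformly $O(\epsilon)$ afterwards. Since the
coordinates $x^i$ are unchanged, so are the contravariant components $G^{ij}$ and $g^{ij}$, and
Eq.~\eqref{L} still holds. But now $g_{00}=(U/V)^2(\partial\tau/\partial t)^2=n^2$, so that
\begin{equation}
\Lambda[1-f+f(g_{00})^{-2}]=L .
\end{equation}
Thus Eq.~\eqref{L} is exactly Eq.~\eqref{field}. By Appendix C, the Weyl tensor is nonzero wherever
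$s\,\partial_s^2\chi\neq0$. This completes the construction. The speed of the curve $\vec x_0(\tau)$ is
unrestricted, and may exceed that of light.

These solutions have $g_{0i}\ne0$. For such metrics the symmetries assumed in \cite{adler13} allow
$(g_{00})^{-2}$ in Eq.~\eqref{action} to be multiplied by a function of three invariants, all of which
vanish with $g_{0i}$. No choice of that function restores uniqueness, as a local argument shows.

Set $g_{0i}=0$, so that the function drops out of the $g_{ij}$ variation, and let $g_{00}=N^2$ be \emph{any}
positive analytic function of $\vec x$ and $t$. The second time derivatives enter $G_{ij}$ through a
nonzero multiple of $N^{-2}(\ddot g_{ij}-g_{ij}g^{kl}\ddot g_{kl})$. This linear map of $\ddot g_{ij}$
is invertible, since the combination in parentheses preserves the traceless part and multiplies the trace by $-2$. Hence
Eq.~\eqref{field} expresses $\ddot g_{ij}$ as an analytic function of the coordinates, of $g_{ij}$, of its first derivatives
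and of its second spatial derivatives. By the Cauchy-Kovalevskaya theorem, it has a local analytic solution for any
analytic data $g_{ij}$, $\dot g_{ij}$ at $t=0$.

Now take de Sitter data and $N=1+t^mh(\vec x)$, with $h$ analytic and nonzero, and $m$ as large as we please. The
solution agrees with de Sitter space at $t=0$ in all derivatives of order less than $m$. Yet it is not de Sitter space in
other coordinates, because the function $L$ in Eq.~\eqref{L} is not constant.

\section{Completing the equations by a local condition on the frame}

For the rest of the paper the background contains dust and $\Lambda$, with $a(t_0)=1$ at the present time $t_0$.
Substituting $E=2(\Phi-\dot\sigma)$ into Eq.~\eqref{Edust} gives
\begin{equation}\label{master}
\ddot\Phi+4H\dot\Phi=(2f-1)\Lambda\Phi-2\Lambda f\dot\sigma .
\end{equation}
Given a solution $(\Phi,\sigma)$ and initial data for the dust, Eqs.~\eqref{general} and \eqref{dust}
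supply everything else. What is missing is therefore one equation for $\sigma$, that is, a local
definition of the preferred frame. If the preferred observers fall freely, then $E=0$, and $f$ drops
out of Eq.~\eqref{Edust}. We consider instead two definitions that correspond to the way the frame is treated in
\cite{adler17,adler19}. Each is a postulate added to Eq.~\eqref{field}.

\subsection{Shear-free slicing, and the exact absence of scalar waves}

Impose $F=0$, which \cite{adler19} assumes for homogeneous perturbations, at all wavelengths. Then
\begin{equation}\label{sf}
\ddot\Phi+4H\dot\Phi=(2f-1)\Lambda\Phi .
\end{equation}
This has the form found in \cite{adler19} for $\Phi(t)$, but it now holds for $\Phi(\vec x,t)$, with no
gradient terms neglected. It is an ordinary differential equation at each $\vec x$. The other
perturbations follow from $\Phi$ by differentiation, and by time integration at fixed $\vec x$. Hence
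{\it for every $f$, the values of $\Phi$, $\dot\Phi$, $v$ and $\delta$ at one time determine a unique
solution, and if they vanish in an open region of space, all scalar perturbations vanish there at all
times.} This is the exact form of the statement that scalar perturbations do not propagate.

\subsection{A bound valid for any choice of frame}

We next bound the effect of a nonzero $\sigma$, however it is determined. With
$\Pi=a^4(\dot\Phi+2\Lambda f\sigma)$, Eq.~\eqref{master} becomes
\begin{equation}\label{system}
\dot\Phi=a^{-4}\Pi-2\Lambda f\sigma,\qquad
\dot\Pi=\Lambda a^4[(2f-1)\Phi+8fH\sigma].
\end{equation}
Consider one Fourier mode on an interval $t_1\le t\le t_0$, with $t_1>0$. Let $\Phi_*$ be the solution of
Eq.~\eqref{sf} with $\Phi_*=\Phi$ and $a^4\dot\Phi_*=\Pi$ at $t_1$. We write
$\|\xi\|=\int_{t_1}^{t_0}dt\,|\dot\xi|$ for the total variation of a function $\xi$, which bounds
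$|\xi(t)|$ when $\xi(t_1)=0$. Then, with $\Omega_m$ the present matter fraction,
\begin{equation}\label{bound1}
\|\Phi-\Phi_*\|\le K\Lambda\int_{t_1}^{t_0}dt\,|\sigma|,\qquad
K=\tfrac{26}{5}\,|f|\,\Omega_m^{-2|2f-1|/5}.
\end{equation}
The constant $K$ is independent of both $k$ and $t_1$.

To prove this, put $\xi=\Phi-\Phi_*$. From Eq.~\eqref{system},
\begin{equation}\label{xi}
\dot\xi(t)=-2\Lambda f\sigma(t)+\frac{\Lambda}{a^4(t)}\int_{t_1}^tdt'\,a^4\,[(2f-1)\xi+8fH\sigma].
\end{equation}
Since $a^{3/2}H$ is increasing,
\begin{equation}
a^4(t')\int_{t'}^{t}\frac{dt''}{a^4(t'')}\le\frac1{H(t')}\int_1^\infty dy\,y^{-7/2}=\frac2{5H(t')}.
\end{equation}
Let $\Xi(t)=\int_{t_1}^tdt'\,|\dot\xi|$, so that $|\xi|\le\Xi$. Integrating the absolute value of Eq.~\eqref{xi} and
exchanging the order of integration gives
\begin{equation}
\Xi(t)\le\left(2+\tfrac{16}5\right)\Lambda|f|\int_{t_1}^{t_0}dt'\,|\sigma|
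+\tfrac25|2f-1|\int_{t_1}^tdt'\,\frac{\Lambda}{H}\,\Xi .
\end{equation}
By Eq.~\eqref{back}, $\Lambda/H=-d\ln\Omega/dt$, where $\Omega(t)=8\pi G\rho/3H^2\le1$. So
$\int_{t_1}^{t_0}dt\,\Lambda/H\le-\ln\Omega_m$, and Gronwall's inequality gives Eq.~\eqref{bound1}.

\subsection{The local rest frame of the background radiation}

We now make the identification of the preferred frame with the CMB frame local, by requiring that
observers normal to the preferred slices see no CMB dipole. We take $t_1$ to be after decoupling, and
treat the photons as a collisionless test gas, neglecting their own gravity. If $v_\gamma$ is their velocity
potential in Newtonian coordinates, the condition is $u_\gamma^{(1)}=v_\gamma+\sigma=0$. To allow for
smoothing of the radiation velocity field, we consider more generally
\begin{equation}\label{closure}
\sigma=-\zeta(k)\,v_\gamma,\qquad 0\le\zeta\le1 .
\end{equation}
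Here $\zeta=1$ is the pointwise CMB frame, and $\zeta=0$ is shear-free slicing.

Let $\Theta$ be the fractional temperature perturbation, $\mu$ the cosine of the angle between the photon
direction and $\vec k$, and $\Delta=\Theta+\Phi$. The collisionless Boltzmann equation \cite{mb}, with
$\Psi=\Phi$, and the photon velocity potential are
\begin{equation}
\dot\Delta+\frac{ik\mu}{a}\Delta=2\dot\Phi,\qquad v_\gamma=\frac{3a}{ik}\langle\mu\Delta\rangle,
\qquad \langle\cdots\rangle\equiv\frac12\int_{-1}^1d\mu\,(\cdots).
\end{equation}
Let $\Delta_1(\mu)$ be the initial value of $\Delta$, assumed continuously differentiable, and let
$r(t,t')=\int_{t'}^tdt''/a$. Integrating, and using $\langle\mu e^{-i\mu x}\rangle=-ij_1(x)$ with $j_1$ the
spherical Bessel function, we turn Eq.~\eqref{closure} into
\begin{equation}\label{volterra}
\sigma(t)=-\frac{3\zeta a(t)}{ik}\left\langle\mu\Delta_1e^{-ik\mu r(t,t_1)}\right\rangle
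+\frac{6\zeta a(t)}{k}\int_{t_1}^tdt'\,j_1\big(kr(t,t')\big)\,\dot\Phi(t').
\end{equation}
To state the result, define
\begin{equation}
{\cal N}=\max_\mu|\Delta_1|+\max_\mu|\partial_\mu\Delta_1|,\qquad
\varepsilon_k=\zeta\,\frac{\Lambda}{k^2}\ln[1+kr(t_0,t_1)].
\end{equation}

\medskip\noindent
{\it For every $f$, $\zeta$ and $k\neq0$, the data $\Phi(t_1)$, $\dot\Phi(t_1)$ and $\Delta_1$ determine a unique
solution of Eqs.~\eqref{master} and \eqref{volterra}, which depends continuously on them. Whenever $30K\varepsilon_k\le1$, it obeys}
\begin{equation}\label{bound2}
\|\Phi-\Phi_*\|\le15K\varepsilon_k\,\big({\cal N}+2\|\Phi_*\|\big).
\end{equation}

For the first statement, substitute $\dot\Phi$ from Eq.~\eqref{system} into Eq.~\eqref{volterra}, and
integrate Eq.~\eqref{system} from $t_1$. This gives a linear Volterra system of the second kind for
$(\Phi,\Pi,\sigma)$. Since $|j_1(x)|\le x/3$, its kernel is bounded independently of $k$. The iteration
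series therefore converges to a unique solution. This solution is bounded by a $k$-independent constant times the
supremum of the inhomogeneous terms, which are $\Phi(t_1)$, $\Pi(t_1)$ and the first term of Eq.~\eqref{volterra}. In
particular, there is no short wavelength instability.

For $\zeta=1$ the evolution is also causal. The factor $3j_1(kr)/kr$ is the Fourier transform of
averaging over a ball of radius $r$, and $r(t,t')+r(t',t'')=r(t,t'')$. So if the initial $\Phi$ and
$\dot\Phi$ are changed in some region, at fixed $\Delta_1$, each term of the iteration series changes
only in the causal future of that region.

To prove Eq.~\eqref{bound2}, let $I(x)=\langle\mu\Delta_1e^{-i\mu x}\rangle$ for $x>0$. Directly we have
$|I|\le{\cal N}/2$, and one integration by parts gives $|I|\le2{\cal N}/x$. Hence
$|I|\le\frac52{\cal N}/(1+x)$, and the case $\Delta_1=1$ gives $|j_1(x)|\le\frac52/(1+x)$. Also, since
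$dt=a\,dr$ and $a\le1$,
\begin{equation}
\int_{t'}^{t_0}\frac{a(t)\,dt}{1+kr(t,t')}\le\frac1k\ln[1+kr(t_0,t_1)].
\end{equation}
Inserting these estimates into Eq.~\eqref{volterra}, we find
\begin{equation}
\Lambda\int_{t_1}^{t_0}dt\,|\sigma|\le\tfrac{15}2\varepsilon_k\big({\cal N}+2\|\Phi\|\big)
\le\tfrac{15}2\varepsilon_k\big({\cal N}+2\|\Phi_*\|\big)+15\varepsilon_k\|\Phi-\Phi_*\| .
\end{equation}
We substitute this into Eq.~\eqref{bound1}. When $15K\varepsilon_k\le\frac12$, the last term can be absorbed
on the left, and Eq.~\eqref{bound2} follows. Thus, far inside the horizon, the potential follows the
nonpropagating equation \eqref{sf} for every choice of the smoothing $\zeta$.

\section{Growth of structure and the integrated Sachs-Wolfe effect}

We now work out the growing mode for shear-free slicing, continuing the dust background back to $a=0$ at $t=0$.
Let $\phi_f(t)$ be the solution of Eq.~\eqref{sf} that is regular at $t=0$, with $\phi_f(0)=1$. It is
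the function found in \cite{adler20} for the homogeneous mode,
\begin{equation}
\phi_f=\Omega^{\beta}\,{}_2F_1\!\left(\beta+\tfrac12,\beta;\tfrac{11}6;1-\Omega\right),\qquad
\beta=\tfrac13\big[2+(1+6f)^{1/2}\big],
\end{equation}
where $\Omega(t)$ is the matter fraction defined above. If $\Phi_{\rm in}(\vec x)$ is the potential early in the
matter era, Eq.~\eqref{dust} gives, at all wavelengths,
\begin{align}\label{growth}
\Phi&=\phi_f\,\Phi_{\rm in},\qquad v=-\Phi_{\rm in}\int_0^tdt'\,\phi_f,\qquad
\delta=(3\phi_f-5)\Phi_{\rm in}+D_f\nabla^2\Phi_{\rm in},\nonumber\\
D_f(t)&=\int_0^t\frac{dt'}{a^2(t')}\int_0^{t'}dt''\,\phi_f(t'').
\end{align}
The integration constants are those of the usual adiabatic mode. From Eq.~\eqref{general}, with
$a\propto t^{2/3}$ at early times, one checks that $a^3q$ and $a^3t_{00}$ tend to zero as required.

{\it For $f>0$ and $t>0$ we have $\phi_f>\phi_0>0$, and therefore $D_f>D_0$.} To see this, note that
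$H/a$ solves Eq.~\eqref{sf} when $f=0$. Reduction of order then gives the familiar regular solution
$\phi_0\propto(H/a)\int_0^tdt'/(aH)^2$, which is positive. From Eq.~\eqref{sf},
\begin{equation}
\frac{d}{dt}\left[a^4\phi_0^2\,\frac{d}{dt}\frac{\phi_f}{\phi_0}\right]=2f\Lambda a^4\phi_0\phi_f .
\end{equation}
So $\phi_f/\phi_0$ increases from $1$ for as long as $\phi_f$ is positive, and hence for all time.

Integrating Eq.~\eqref{sf} once gives $a^4\dot\phi_f=(2f-1)\Lambda\int_0^tdt'\,a^4\phi_f$. Thus
$\dot\phi_0<0$, and
\begin{equation}\label{isw}
\frac{\dot\phi_f}{\dot\phi_0}=(1-2f)\,\frac{\int_0^tdt'\,a^4\phi_f}{\int_0^tdt'\,a^4\phi_0},
\end{equation}
where the ratio of integrals exceeds $1$ for $f>0$. Potentials therefore decay for $0\le f<\frac12$, are
constant for $f=\frac12$, and grow for $f>\frac12$. For $f=1$ we have $\dot\phi_1/\dot\phi_0<-1$ at all
times.

The effect is large. For $\Omega_m=0.321$, the values given in \cite{adler19,adler20} are
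$\phi_1(t_0)=1.244$ and $\phi_0(t_0)\simeq0.8$. In those papers $\phi_f$ multiplies a free homogeneous
amplitude, and the model was expected to be indistinguishable from a cosmological constant at first order if that
amplitude vanishes. In Eq.~\eqref{growth} it multiplies the observed primordial fluctuations, so there is no amplitude to
adjust.

The ISW temperature shift is $2\int dt\,\dot\Phi$ along the line of sight. Its correlation with large scale
structure \cite{ct} has been used to exclude other models with growing potentials \cite{renk}. In the Limber
approximation, and inside the horizon, the correlation with a positively biased tracer is a time integral of
$-\dot\phi_fD_f$ with a positive weight. At fixed primordial spectrum and bias, the weight does not depend on
$f$. For a lensing map, $D_f$ is replaced by $\phi_f$. By Eq.~\eqref{isw}, the correlation vanishes for
$f=\frac12$ and is negative for $f>\frac12$. For $f=1$ its magnitude exceeds that of the standard, positive
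correlation. The Planck collaboration detects the correlation with the standard sign at $4\sigma$
\cite{planck}. So with shear-free slicing the range $f\ge\frac12$, which includes the Weyl scaling invariant
theory, conflicts with this measurement.

For $\zeta\neq0$, Eq.~\eqref{bound2} gives the same evolution of the potential in the short wavelength limit.
Its constants are not sharp enough to cover the longest wavelengths that enter the ISW measurement. A
quantitative constraint in that case would need a numerical solution of Eqs.~\eqref{system} and
\eqref{volterra}, which we have not attempted.

\section{Conclusion}

For $f\ne0$, the field equations \eqref{field} admit scalar waves of any speed and do not determine the
geometry from initial data, either at first order or nonlinearly. The absence of scalar waves is instead a
property of a particular local definition of the preferred frame, which has to be added to the theory. With
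shear-free slicing it holds exactly for first order perturbations of a dust and dark energy universe, and
with the local CMB frame the potential approaches the same behavior at short wavelengths. The completed
equations make definite predictions for structure formation, and in the shear-free case the observed sign of the ISW effect requires
$f<\frac12$. We have not studied well-posedness of the completed equations beyond first order.

\appendix

\section{Conventions and reduction of the scalar equations}

We use the conventions of \cite{adler17}. The signature is $(1,-1,-1,-1)$, the standard Einstein equations are
$G^{\mu\nu}+\Lambda g^{\mu\nu}+8\pi GT_{\rm pm}^{\mu\nu}=0$, and the perturbation variables agree with those
of \cite{wein}. We take $\Lambda>0$. Overall gradients are removed from the equations in the usual way, which
loses nothing for modes with $\vec k\neq0$ or for perturbations that decay at spatial infinity. The $ij$,
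$i0$ and $00$ equations of Sec.~4 of \cite{adler17} are $\delta_{ij}X+\partial_i\partial_jY=0$,
$\partial_iZ=0$ and $W=0$, with
\begin{align}\label{orig}
X={}&4\pi Ga^2(\rho^{(1)}-p^{(1)}-\nabla^2\pi^S)+(a\ddot a+2\dot a^2)E+\tfrac12a\dot a\dot E+\dot a\nabla^2F\nonumber\\
&-3a\dot a\dot A-\tfrac12a^2\ddot A+\tfrac12\nabla^2A+\Lambda fa^2(\tfrac12t_{00}-E),\nonumber\\
Y={}&8\pi Ga^2\pi^S+2\dot aF+a\dot F+\tfrac12(E+A),\nonumber\\
Z={}&-8\pi G(\rho+p)u^{(1)}-HE+\dot A+\Lambda fq,\nonumber\\
W={}&4\pi G(\rho^{(1)}+3p^{(1)}+\nabla^2\pi^S)-3\frac{\ddot a}aE+3H\dot A+\tfrac32\ddot A-\tfrac32H\dot E\nonumber\\
&-a^{-2}\nabla^2(\dot aF+a\dot F+\tfrac12E)+\Lambda f(\tfrac12t_{00}+3E).
\end{align}
We substitute Eq.~\eqref{vars} in all terms not multiplied by $f$. All derivatives of $\sigma$ cancel. The
coefficient of $\sigma$ itself is zero in $Y$, and in $X/a^2$, $Z$ and $W$ it is, respectively,
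\begin{equation}
\ddot H+6H\dot H-4\pi G(\dot\rho-\dot p),\qquad -2\dot H-8\pi G(\rho+p),\qquad
-3\ddot H-6H\dot H-4\pi G(\dot\rho+3\dot p).
\end{equation}
These vanish by Eq.~\eqref{back} and its time derivative. Then $Y$ and $Z$ take the form given in
Eq.~\eqref{four}, while
\begin{align}
X/a^2={}&4\pi G(\delta\rho-\delta p-\nabla^2\pi^S)+2(\dot H+3H^2)\Phi+H\dot\Phi+6H\dot\Psi+\ddot\Psi\nonumber\\
&-a^{-2}\nabla^2\Psi+\Lambda f(\tfrac12t_{00}-E),\nonumber\\
W={}&4\pi G(\delta\rho+3\delta p+\nabla^2\pi^S)-6(\dot H+H^2)\Phi-3H\dot\Phi-6H\dot\Psi-3\ddot\Psi\nonumber\\
&-a^{-2}\nabla^2\Phi+\Lambda f(\tfrac12t_{00}+3E).
\end{align}
Comparing with Eq.~\eqref{four}, we find
\begin{equation}
X/a^2=P+\tfrac12C,\qquad W=\tfrac12C-3P-a^{-2}\nabla^2Y .
\end{equation}
Hence $X=Y=Z=W=0$ is equivalent to $Y=P=Z=C=0$.

\section{Verification of the identities}

Apply $\partial_t+3H$ to $Z$ in Eq.~\eqref{four}, and eliminate the derivatives of $(\rho+p)v$ and $q$ using the
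definitions of $M_1$ and $J_1$. This gives
\begin{align}
(\partial_t+3H)Z={}&\Lambda fJ_1-8\pi GM_1-2(\dot\Sigma+3H\Sigma)\nonumber\\
&+8\pi G[\delta p+\nabla^2\pi^S+(\rho+p)\Phi]+2\Lambda fE .
\end{align}
Since $8\pi G(\rho+p)=-2\dot H$, the terms after the first two sum to $-2P$, which is Eq.~\eqref{id1}. In the same
way, the definitions of $M_2$ and $J_2$ give
\begin{align}
(\partial_t+3H)C={}&\Lambda fJ_2+8\pi GM_2\nonumber\\
&+6H(\dot\Sigma+3H\Sigma)+6\dot H(\Sigma-\dot\Psi)-24\pi GH\delta p-6H\Lambda fE\nonumber\\
&+a^{-2}\nabla^2\big[\Lambda fq-8\pi G(\rho+p)v-2\dot\Psi-2H\Psi\big]-8\pi GH\nabla^2\pi^S .
\end{align}
Using $\Sigma-\dot\Psi=H\Phi$, the second line equals $6HP+24\pi GH\nabla^2\pi^S$. The third line equals
$a^{-2}\nabla^2(Z+2HY)-24\pi GH\nabla^2\pi^S$. Adding them gives Eq.~\eqref{id2}.

\section{Curvature of the nonlinear solutions}

The metric of Eq.~\eqref{nl} has lapse $N=U/V$, zero shift, and positive spatial metric
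$\gamma_{ij}=e^{2H\tau}V^{-2}\delta_{ij}$. The extrinsic curvature and its time derivative are multiples of
$\delta_{ij}$, however $U$ and $V$ depend on $\tau$. By the $3+1$ decomposition, the traceless part of
$G_{ij}$ is then, up to an overall sign, that of ${}^{(3)}R_{ij}-D_iD_jN/N$. Here $D_i$ is the covariant
derivative of $\gamma_{ij}$, and the sign of ${}^{(3)}R_{ij}$ is chosen to be positive on a sphere. Writing $\simeq$ for equality
up to multiples of $\delta_{ij}$, we have
\begin{equation}
{}^{(3)}R_{ij}\simeq\frac{\partial_i\partial_jV}{V},\qquad
\frac{D_iD_jN}{N}\simeq\frac{\partial_i\partial_jN}{N}+\frac{\partial_iV\partial_jN+\partial_jV\partial_iN}{VN}
=\frac{\partial_i\partial_jU}{U}-\frac{\partial_i\partial_jV}{V}.
\end{equation}
With $\vec y=\vec x-\vec x_0(\tau)$, a function of $s=\vec y^{\,2}$ obeys
$\partial_i\partial_jU\simeq4y_iy_j\partial_s^2U$. Therefore
\begin{equation}
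{}^{(3)}R_{ij}-\frac{D_iD_jN}{N}\simeq4y_iy_j\left(2\frac{\partial_s^2V}{V}-\frac{\partial_s^2U}{U}\right),
\end{equation}
which vanishes when Eq.~\eqref{iso} holds.

The metric is conformal to $U^2d\eta^2-d\vec x^{\,2}$, with $d\eta=e^{-H\tau}d\tau$. The slices of this
metric are flat and have zero extrinsic curvature, so its only independent curvature components are
$R_{0i0j}\propto U\partial_i\partial_jU$. The electric part of the Weyl tensor is thus a nonzero multiple of the
traceless part of $\partial_i\partial_jU/U$. By Eq.~\eqref{iso} this is
\begin{equation}
\frac{8\epsilon\,\partial_s^2\chi}{V}\left(y_iy_j-\tfrac13s\,\delta_{ij}\right),
\end{equation}
which is nonzero wherever $s\,\partial_s^2\chi\ne0$.

\end{document}
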